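\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\QQ{\mathcal{Q}}
\def\EE{\mathcal{E}}
\def\KK{\mathcal{K}}
\def\GG{\mathcal{G}}
\def\Ds{(-\Delta)^s}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the principal Dirichlet eigenvalue of nonlocal operators with a drift, when the volume of the domain and a bound on the drift are prescribed. For the fractional powers of $-\Delta+b\cdot\nabla$, and for their mixed local/nonlocal versions, we prove that a ball with a radial drift is optimal, for all values of the parameters. For $-\Delta+\kappa\Ds+b\cdot\nabla$ we prove the same, together with uniqueness of the optimizer, in a restricted range of parameters.
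\end{abstract}

\title[Faber-Krahn with jumps and drift]{Faber-Krahn inequalities \\ for nonlocal operators with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Among all sets of a given volume, the ball has the least first Dirichlet eigenvalue. This was predicted by Lord Rayleigh~\cite{Ray} and proved in the 1920s by Georg Faber and Edgar Krahn~\cite{Fab,Kra}, who symmetrized the Rayleigh quotient. No such quotient is available once a transport term is present, that is, for
$$A_b:=-\Delta+b\cdot\nabla .$$
Nevertheless, Fran\c{c}ois Hamel, Nikolai Nadirashvili and Emmanuel Russ~\cite{HNR} proved that, among smooth domains of given volume and fields with $|b|\le\tau$, the principal eigenvalue of $A_b$ is least for the ball centered at the origin with the field
$$b_*(x):=\tau\,\frac{x}{|x|}.$$
Thus, if a Brownian particle can be steered at speed at most $\tau$, the best way to confine it to a region of given volume is to take a ball and always steer towards its center.

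Without drift, the Faber-Krahn inequality is also known for particles that jump. See~\cite{BLM} for the fractional Laplacian, \cite{GNR} for a sharp quantitative form, and~\cite{BDVV} for the sum of a classical and a fractional Laplacian. To our knowledge, no sharp inequality is available when jumps and an arbitrary bounded drift act together.
\medskip

The purpose of this paper is to extend the theorem of Hamel, Nadirashvili and Russ to nonlocal operators. Throughout, $n\ge2$, $s\in(0,1)$ and $\tau>0$. The set $\Omega\subset\R^n$ is nonempty, open and bounded, $B_R$ is the ball centered at the origin with $|B_R|=|\Omega|$, and $b:\R^n\to\R^n$ is a Borel field with $|b|\le\tau$. No regularity is required of $\partial\Omega$ or of $b$.

There are two natural ways of combining jumps and drift. The first is to take a fractional power of $A_b$ or, more generally, to consider
$$aA_b+A_b^{\,s},\qquad a\ge0 .$$
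Up to sign, this is the generator of the process $Y_t:=X_{S_t}$, where $dX=-b(X)\,dt+\sqrt2\,dW$ and $S$ is an independent subordinator with Laplace exponent $az+z^s$. Let $\PP^b_x$ be the law of $Y$ started at $x$, and let $T_\Omega$ be its first exit time from $\Omega$. The principal eigenvalue, with Dirichlet condition in $\R^n\setminus\Omega$, is the decay rate
$$\Lambda(\Omega,b):=-\lim_{t\to\infty}\frac1t\log\,\sup_{x\in\Omega}\PP^b_x(T_\Omega>t).$$
The limit exists by submultiplicativity. In this setting the inequality holds with no restriction, and even at each fixed time.

\begin{theorem}[Faber-Krahn inequality for $aA_b+A_b^{\,s}$]\label{thm.power}
For every $a\ge0$, $t>0$ and $x\in\Omega$,
\begin{equation}\label{eq.survival}
\PP^b_x(T_\Omega>t)\le \PP^{b_*}_0(T_{B_R}>t).
\end{equation}
In particular, $\Lambda(\Omega,b)\ge\Lambda(B_R,b_*)$.
\end{theorem}

The second way is to add jumps that do not feel the drift. This leads to
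$$\LL_b:=-\Delta+\kappa\Ds+b\cdot\nabla,\qquad \kappa>0,$$
where
$$\Ds u(x):=\mathrm{P.V.}\int_{\R^n}(u(x)-u(y))K(x-y)\,dy,\qquad K(z):=|z|^{-n-2s}.$$
We write $\lambda(\Omega,b)$ for the principal Dirichlet eigenvalue of $\LL_b$ (see Section~\ref{sec.prelim}). This problem is harder, because $A_{b_*}$ is symmetric with respect to the measure $e^{-\tau|x|}dx$ while $\Ds$ is symmetric with respect to $dx$.

\begin{theorem}[Faber-Krahn inequality for $\LL_b$]\label{thm.sum}
There exists $c_0=c_0(n,s)>0$ such that, if
\begin{equation}\label{eq.range}
\kappa R^{2-2s}\,(\tau R)^{\frac{2-2s}{1+2s}}\,e^{2\tau R}\le c_0,
\end{equation}
then
\begin{equation}\label{eq.FK}
\lambda(\Omega,b)\ge\lambda(B_R,b_*).
\end{equation}
If moreover equality holds in \eqref{eq.FK} then, after a translation, $\Omega=B_R$ up to a null set and $b=b_*$ a.e.\ in $\Omega$.
\end{theorem}

Condition \eqref{eq.range} does not involve the shape of $\Omega$. For given $\kappa$ and $\tau$ it holds for all small volumes, and for a given volume it holds as soon as one of $\kappa$, $\tau$ is small in terms of the other. We stress that Theorem~\ref{thm.sum} is only a partial answer for $\LL_b$. We do not know whether \eqref{eq.range} can be removed, and we do not treat $\Ds+b\cdot\nabla$.

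Both theorems rest on one symmetrization estimate, Proposition~\ref{prop.key}. It uses Giorgio Talenti's method of integrating over level sets~\cite{Tal}, and the nonlocal term is handled with the Riesz inequality as in~\cite{FV}. Exponentially weighted comparison results for local equations with first order terms go back to~\cite{Tal2,ALT}. The weighted estimate in the proof of Theorem~\ref{thm.power} is a whole-space version of these, and the idea of conditioning on the subordinator is that of~\cite{BLM}.

The additional point needed for Theorem~\ref{thm.sum} is the following. An excess of perimeter of a level set helps the drift linearly, but it helps the diffusion quadratically. Therefore symmetrization works against every radial weight $\psi$ with $-\psi'\ge\frac\tau2\psi$. This is half of the decay rate produced by the drift alone, and the margin allows us to take as $\psi$ the adjoint eigenfunction of $\LL_{b_*}$, although the jumps flatten it.
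\medskip

The paper is organized as follows. Section~\ref{sec.prelim} fixes the notation and constructs $\lambda(\Omega,b)$. In Section~\ref{sec.ball} we study the eigenfunctions in the ball and prove the decay estimate just mentioned. Section~\ref{sec.proofs} contains the symmetrization estimate and the proofs of the two theorems. In the appendix we show that our method needs a restriction of exponential type such as~\eqref{eq.range}.

\section{Setting and preliminary results}\label{sec.prelim}

Functions in $H^1_0(\Omega)$ are extended by zero, and radial functions are identified with their profiles. For $u,v\in H^1(\R^n)$ we set
\begin{align*}
\EE(u,v)&:=\frac12\iint_{\R^{2n}}(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,\\
\QQ(u,v)&:=\int\nabla u\cdot\nabla v+\kappa\,\EE(u,v),\qquad
\BB_b(u,v):=\QQ(u,v)+\int (b\cdot\nabla u)\,v .
\end{align*}
These forms are continuous on $H^1(\R^n)$, and
\begin{equation}\label{eq.markov}
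\QQ(u,u_+)\ge\QQ(u_+,u_+).
\end{equation}

We denote by $E^*$ and $f^*$ the Schwarz symmetrizations of a set and of a nonnegative function. We use the following classical facts about nonnegative $f,g\in L^2(\R^n)$, see~\cite[Chapters 3 and 7]{LL}.
\begin{itemize}
\item[(R1)] One has $\|f^*-g^*\|_2\le\|f-g\|_2$, and $\int_{B_r}f^*$ is the maximum of $\int_Ef$ over the sets with $|E|=|B_r|$.
\item[(R2)] If $f\in H^1(\R^n)$, then $\|\nabla f^*\|_2\le\|\nabla f\|_2$. If $f\in H^1_0(\Omega)$, then $f^*\in H^1_0(B_R)$.
\item[(R3)] If $0\le J\in L^1(\R^n)$ is radial and nonincreasing, then $\int g\,(J*f)\le\int g^*(J*f^*)$. If $J$ is strictly decreasing, $f,g\not\equiv0$ and equality holds, then $f$ is a translate of $f^*$.
\end{itemize}

We first show that a nonnegative subsolution remains a subsolution when it is extended by zero.

\begin{lemma}\label{lem.zero}
Let $O\subset\R^n$ be open and bounded, $0\le u\in H^1_0(O)$ and $F\in L^1(O)$. Assume that $\QQ(u,\varphi)\le\int F\varphi$ for all $0\le\varphi\in C_c^\infty(O)$. Then
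$$\QQ(u,\varphi)\le\int_{\{u>0\}}F\varphi\qquad\text{for all }0\le\varphi\in H^1(\R^n)\cap L^\infty(\R^n).$$
\end{lemma}

\begin{proof}
By bounded approximation, the hypothesis holds for all bounded nonnegative test functions in $H^1_0(O)$. We apply it to $\varphi_\delta:=\min\{\varphi,u/\delta\}$. Let $z:=\varphi-\varphi_\delta=(\varphi-u/\delta)_+$. By \eqref{eq.markov},
$$\QQ(u,z)=\delta\big[\QQ(\varphi,z)-\QQ(\varphi-u/\delta,z)\big]\le\delta\big[\QQ(\varphi,z)-\QQ(z,z)\big]\le\frac\delta4\QQ(\varphi,\varphi).$$
Hence $\QQ(u,\varphi)\le\int F\varphi_\delta+\frac\delta4\QQ(\varphi,\varphi)$, and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem.eig}
The Dirichlet problem for $\LL_b$ in $\Omega$ has a least real eigenvalue $\lambda$. There are nonnegative $u,\psi\in H^1_0(\Omega)\setminus\{0\}$ such that
\begin{equation}\label{eq.eig}
\BB_b(u,\varphi)=\lambda\int u\varphi,\qquad \BB_b(\varphi,\psi)=\lambda\int\varphi\psi\qquad\text{for all }\varphi\in H^1_0(\Omega).
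\end{equation}
If $\Omega=B_1$ and $b=b_*$, then $\lambda\le C(n,s)(1+\kappa)$.
\end{lemma}

\begin{proof}
Let $\mu:=1+\tau^2$. The form $\BB_b(u,v)+\mu\int uv$ is coercive, so $\GG:=(\LL_b+\mu)^{-1}$ is a compact operator on $L^2(\Omega)$. By \eqref{eq.markov} it preserves positivity.

Take $B_\rho(x_0)\subseteq\Omega$ and $\eta:=(\rho^2-|x-x_0|^2)_+^3$. Near $\partial B_\rho(x_0)$ we have $-\Delta\eta+\tau|\nabla\eta|\le0$. The function $\Ds\eta$ is continuous, and it is negative where $\eta=0$. Therefore $\LL_b\eta\le C\eta$ for some $C>0$. Then $\eta\le(C+\mu)\GG\eta$, so the spectral radius $\varrho$ of $\GG$ is at least $1/(C+\mu)$.

By the Krein-Rutman theorem~\cite[Theorem 19.2]{Dei}, a compact positive operator on $L^2$ with spectral radius $\varrho>0$ has a nonnegative eigenfunction with eigenvalue $\varrho$. Applied to $\GG$ and to its adjoint, this gives \eqref{eq.eig} with $\lambda:=1/\varrho-\mu\le C$. Any real eigenvalue $\lambda'$ satisfies $0<1/(\lambda'+\mu)\le\varrho$, so $\lambda'\ge\lambda$.

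In the last case of the statement we take $B_\rho(x_0)=B_1$. Then $b_*\cdot\nabla\eta\le0$, and $C=C(n,s)(1+\kappa)$ is admissible.
\end{proof}

\begin{definition}
The number $\lambda$ in Lemma~\ref{lem.eig} is the \emph{principal eigenvalue} $\lambda(\Omega,b)$. We call $u$ a \emph{principal eigenfunction} and $\psi$ an \emph{adjoint eigenfunction}.
\end{definition}

The change of variables $x\mapsto x/R$ replaces $(\kappa,\tau,\lambda)$ by $(\kappa R^{2-2s},\tau R,\lambda R^2)$. It is therefore enough to prove Theorem~\ref{thm.sum} for $R=1$.

\section{The eigenfunctions in the ball}\label{sec.ball}

In this section $\lambda_*:=\lambda(B_1,b_*)$. We let $v$ be any radial principal eigenfunction and $\psi$ any radial adjoint eigenfunction. Such functions exist, by averaging over rotations. The adjoint operator is
$$\LL^\dagger\psi:=-\Delta\psi+\kappa\Ds\psi-\mathrm{div}(b_*\psi).$$
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n$ and $s$.

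By the Fourier transform, for compactly supported $f,g\in H^1(\R^n)$ we have
$$\EE(f,g)=\iint G(x-y)\,\nabla f(x)\cdot\nabla g(y)\,dx\,dy,\qquad G(z):=c_{n,s}|z|^{2-2s-n},$$
with $c_{n,s}>0$. For a function $f$ on $(0,1)$ we define
$$\KK f(r):=\int_{B_1}G(re_1-y)\,f(|y|)\,\frac{y_1}{|y|}\,dy,\qquad Mf(r):=r^{1-n}\int_0^rf(\rho)\rho^{n-1}\,d\rho .$$
Reflecting across $\{y_1=0\}$, we see that $\KK f\ge0$ whenever $f\ge0$.

\begin{lemma}\label{lem.reg}
The functions $v$ and $\psi$ are Lipschitz in $\R^n$, and they are smooth and positive in $B_1\setminus\{0\}$. The function $q:=-\psi'$ satisfies
\begin{equation}\label{eq.flux}
q+\kappa\,\KK q=\tau\psi+\lambda_*M\psi\qquad\text{in }(0,1).
\end{equation}
If $v$ is nonincreasing, then $v'<0$ in $(0,1)$.
\end{lemma}

\begin{proof}
We test \eqref{eq.eig} with $\varphi(x)=\int_{|x|}^\infty\chi$, where $\chi\in C_c(0,1)$. This gives \eqref{eq.flux} a.e.\ and, for $p:=-v'$,
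$$p+\kappa\,\KK p=M(\tau p+\lambda_*v).$$
Up to constants, $\psi$ and $|Mf|$ are bounded by the Riesz potentials of order one of $|q|$ and $|f|$. Hence, with $\beta:=\min\{1,2-2s\}$ and a constant $C'$ depending also on $\kappa$ and $\tau$,
$$|q(x)|\le C'\int_{B_1}|x-y|^{\beta-n}|q(y)|\,dy\qquad\text{for a.e.\ }x\in B_1 .$$
Since $q\in L^2(B_1)$, finitely many applications of Young's inequality give $q\in L^\infty$. If $q\in H^j_{\rm loc}(0,1)$ for some $j\ge0$, then $\KK q$, $\psi$ and $M\psi$ lie in $H^{j+\beta}_{\rm loc}(0,1)$, and so does $q$. Thus $q$ is smooth in $(0,1)$. The same arguments apply to $p$, and both equations hold classically in $B_1\setminus\{0\}$.

If $\psi$ vanished at a point of $B_1\setminus\{0\}$, there we would have $\nabla\psi=0$, $-\Delta\psi\le0$ and $\Ds\psi<0$, against the equation. The same holds for $v$.

Finally, let $v'\le0$, and suppose that $v'(r_0)=0$ for some $r_0\in(0,1)$. Then $v''(r_0)=0$. The function $z:=-\partial_1v$ is odd in $x_1$, is nonnegative and nontrivial in $\{x_1>0\}$, and vanishes at $x_0:=r_0e_1$. Differentiating the equation gives $-\Delta z(x_0)+\kappa\Ds z(x_0)=0$. However $-\Delta z(x_0)\le0$ and, with $\bar y$ the reflection of $y$ across $\{y_1=0\}$,
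$$\Ds z(x_0)=-\int_{\{y_1>0\}}z(y)\big(K(x_0-y)-K(x_0-\bar y)\big)\,dy<0 .$$
This is a contradiction.
\end{proof}

We shall need the spherical means of the kernel. For $r\ne\rho$,
\begin{equation}\label{eq.means}
\int_{\partial B_1}K(re_1-\rho\theta)\,d\theta=\max\{r,\rho\}^{-n-2s}\,\Phi\Big(\frac{\min\{r,\rho\}}{\max\{r,\rho\}}\Big),
\end{equation}
where $\Phi(|x|):=\int_{\partial B_1}K(x-\theta)\,d\theta$ for $|x|<1$. Since $\Delta K(z)\ge c$ for $0<|z|\le2$, the divergence theorem gives
\begin{equation}\label{eq.Phi}
\Phi'(t)\ge ct\qquad\text{for }0\le t<1 .
\end{equation}

\begin{lemma}\label{lem.mono}
There exists $c_1=c_1(n,s)>0$ such that $e^{kr}\psi(r)$ is nonincreasing in each of the following cases:
\begin{enumerate}
\item $k=0$;
\item $k=\tau/2\le n+2s$ and $\kappa\,\tau^{\frac{2-2s}{1+2s}}\le c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
$$g(r):=e^{kr}\psi(r),\qquad \bar g(r):=\max_{\rho\ge r}g(\rho),\qquad\bar\psi(r):=e^{-kr}\bar g(r).$$
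Then $\bar\psi\ge\psi$, and $\bar\psi$ is Lipschitz and vanishes outside $B_1$. Suppose by contradiction that the open set $O:=\{x\ne0:\bar\psi(x)>\psi(x)\}$ is not empty.
\medskip

\textsc{Step I.} Let $\{r_1<|x|<r_2\}$ be a component of $O$. On it $\bar g$ equals the constant $m:=g(r_2)>0$. In particular $r_2<1$, and $g$ has a local maximum at $r_2$. We write
$$\bar\psi=m\,e^{-k|\cdot|}+h_1-h_2,\qquad h_1:=e^{-k|\cdot|}(\bar g-m)_+,\quad h_2:=e^{-k|\cdot|}(m-\bar g)_+ .$$
Here $h_1=0$ for $|y|>r_1$. Also, $h_2=0$ for $|y|\le r_2$, $h_2=O((|y|-r_2)^2)$ near $\partial B_{r_2}$, and $h_2=me^{-k|y|}$ outside $B_1$. For $r\in(r_1,r_2]$ we define
$$W(r):=(\tau-k)\Big(k-\frac{n-1}r\Big)+\kappa e^{kr}\Big[\Ds e^{-k|\cdot|}+\frac{K*h_2-K*h_1}{m}\Big](r).$$
A direct computation gives
\begin{equation}\label{eq.W}
\LL^\dagger\bar\psi=W\bar\psi\qquad\text{in }\{r_1<|x|<r_2\}.
\end{equation}

On $\partial B_{r_2}$ the function $\psi-me^{-k|\cdot|}$ has a local maximum equal to zero, and it is everywhere at most $h_1-h_2$. Hence, on that sphere,
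$$\LL^\dagger\big(\psi-me^{-k|\cdot|}\big)\ge\kappa\,(K*h_2-K*h_1).$$
Since $\LL^\dagger\psi=\lambda_*\psi$, this means that
\begin{equation}\label{eq.Wend}
W(r_2)\le\lambda_* .
\end{equation}

\textsc{Step II.} We claim that $W$ is strictly increasing in $(r_1,r_2]$.

By \eqref{eq.means} and \eqref{eq.Phi}, the function $r^{n+2s}K*h_1(r)$ is nonincreasing. Since $k\le n+2s$ and $r<1$, so is $e^{kr}K*h_1(r)$. By the same formulas, the contribution of each sphere $\{|y|=\rho\}$ to $e^{kr}K*h_2(r)$ is nondecreasing, and that of the shell $\{1<|y|<2\}$ has derivative at least $c\,m\,r$.

Next let $f$ be either $e^{-|\cdot|}$ or one of its first derivatives, and let $0<|x|\le n+2s$. We have $|f|\le1$ in $\R^n$ and $|D^2f|\le C|x|^{-2}$ in $B_{|x|/2}(x)$. Hence $|\Ds f(x)|\le C|x|^{-2s}$. By scaling,
$$\Big|\frac{d}{dr}\Big(e^{kr}\Ds e^{-k|\cdot|}(r)\Big)\Big|\le C\,k\,r^{-2s}\qquad\text{for }0<r<1 .$$

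Altogether, $W$ is the sum of a nondecreasing function and of a function whose derivative is at least
\begin{equation}\label{eq.deriv}
(\tau-k)\,r^{-2}+c\,\kappa\,r-C\,\kappa\,k\,r^{-2s}.
\end{equation}
In case (1) this is positive. In case (2) we have $\tau-k=k$, and the weighted arithmetic-geometric mean inequality gives
$$k\,r^{-2}+c\,\kappa\,r\ge k^{\frac{1+2s}3}(c\,\kappa)^{\frac{2-2s}3}\,r^{-2s}.$$
Thus \eqref{eq.deriv} is positive if $\kappa^{1+2s}k^{2-2s}$ is small enough. This determines $c_1$ and proves the claim.
\medskip

\textsc{Step III.} By \eqref{eq.Wend} and Step II, $W<\lambda_*$ in every component of $O$. Let $\zeta:=\bar\psi-\psi$ and $F:=\min\{1,\lambda_*-W\}\,\bar\psi$, so that $F>0$ in $O$. By \eqref{eq.W},
$$-\Delta\zeta+\kappa\Ds\zeta\le\mathrm{div}(b_*\zeta)+\lambda_*\zeta-F\qquad\text{in }O .$$
Since $n\ge2$, the right-hand side is integrable and the origin has zero capacity. As $\zeta$ is Lipschitz and vanishes on $\partial O\setminus\{0\}$, it belongs to $H^1_0(O)$. Lemma~\ref{lem.zero} with $\varphi=v$ and an integration by parts give
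$$\BB_{b_*}(v,\zeta)\le\lambda_*\int v\zeta-\int_OFv<\lambda_*\int v\zeta .$$
This contradicts \eqref{eq.eig}. Hence $\bar g=g$.
\end{proof}

We can now prove the decay estimate announced in the Introduction.

\begin{proposition}\label{prop.decay}
There exists $c_0=c_0(n,s)>0$ such that, if $\kappa\,\tau^{\frac{2-2s}{1+2s}}e^{2\tau}\le c_0$, then
\begin{equation}\label{eq.decay}
-\psi'\ge\frac\tau2\,\psi\qquad\text{in }(0,1).
\end{equation}
\end{proposition}

\begin{proof}
If $\tau\le2(n+2s)$, we take $c_0\le c_1$ and use Lemma~\ref{lem.mono}(2).

Let now $\tau>2(n+2s)$, so that $\kappa\le c_0e^{-2\tau}$. We may assume $c_0\le1$. By Lemma~\ref{lem.mono}(1) we have $q\ge0$, hence $\KK q\ge0$. We normalize $\psi(0)=1$, so that $0\le\psi\le1$ and $0\le M\psi\le1$. From \eqref{eq.flux},
$$-(e^{\tau r}\psi)'\le\lambda_*e^{\tau r}M\psi .$$
Integrating over $(0,1)$ gives $\lambda_*\ge e^{-\tau}$. Moreover, by \eqref{eq.flux} and Lemma~\ref{lem.eig}, $q\le\tau+\lambda_*\le C\tau$. Hence $\KK q\le C\tau$, and $\psi\ge1/2$ on an interval $[0,c/\tau]$. On $[c/\tau,1]$ we then have $M\psi\ge c\,\tau^{-n}$. Using \eqref{eq.flux} once more, we find in all of $(0,1)$
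$$q-\frac\tau2\psi=\frac\tau2\psi+\lambda_*M\psi-\kappa\,\KK q\ge c\,\tau^{-n}e^{-\tau}-C\,c_0\,\tau\,e^{-2\tau}.$$
The right-hand side is positive if $c_0$ is small enough.
\end{proof}

\section{A symmetrization estimate and proofs of Theorems~\ref{thm.power} and~\ref{thm.sum}}\label{sec.proofs}

We split $K=K_0+K_1$, with $K_0:=K/(1+K)$ and $K_1:=K^2/(1+K)$. Both kernels are radial and strictly decreasing, and $K_0$ is integrable. For $0\le u\in L^2(\R^n)$ we set
$$D_u:=K_0*u^*-(K_0*u)^* .$$
By (R1) and (R3),
\begin{equation}\label{eq.D}
\int_{B_r}D_u\ge0\qquad\text{for all }r>0,
\end{equation}
and equality for a single $r$ forces $u$ to be a translate of $u^*$. In the next result the value $\kappa=0$ is allowed.

\begin{proposition}\label{prop.key}
Let $\kappa\ge0$, $\mu\in\R$, $0\le f\in L^2(\R^n)$ and $0\le u\in H^1(\R^n)$. Assume that
\begin{equation}\label{eq.sub}
\QQ(u,\varphi)+\mu\int u\varphi\le\int(\tau|\nabla u|+f)\,\varphi
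\end{equation}
for all $0\le\varphi\in H^1(\R^n)\cap L^\infty(\R^n)$. Let $0\le\psi\in H^1(\R^n)$ be any radial function with $-\psi'\ge\frac\tau2\psi$ a.e. Then
\begin{equation}\label{eq.key}
\BB_{b_*}(u^*,\psi)+\mu\int u^*\psi+\kappa\int D_u\,\psi\le\int f^*\psi .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $u\not\equiv0$. We write $q:=-\psi'$.
\medskip

\textsc{Step I.} We first regularize $u$. Let $\Gamma_\varepsilon$ be the heat kernel and $w:=\Gamma_\varepsilon*u$. Taking $\varphi=\Gamma_\varepsilon(x-\cdot)$ in \eqref{eq.sub}, we get
\begin{equation}\label{eq.point}
-\Delta w+\kappa\Ds w+\mu w\le\tau|\nabla w|+f_\varepsilon\qquad\text{in }\R^n,
\end{equation}
where
$$f_\varepsilon:=\Gamma_\varepsilon*f+\tau\big(\Gamma_\varepsilon*|\nabla u|-|\nabla w|\big)\ge0 .$$
As $\varepsilon\to0$, we have $w\to u$ in $H^1$ and $f_\varepsilon\to f$ in $L^2$.

The function $w$ is positive and real analytic, and it vanishes at infinity. In particular, its critical set is negligible. For $0<t<t_0:=\max w$ we set
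$$E_t:=\{w>t\},\qquad B_{\rho(t)}:=E_t^*,$$
and we let $P(t)$ and $\sigma(t)$ be the perimeters of $E_t$ and of $E_t^*$. By the isoperimetric inequality, $P\ge\sigma$. By the coarea formula, $\rho$ is a locally absolutely continuous, decreasing bijection from $(0,t_0)$ onto $(0,\infty)$, and
$$\sigma|\rho'|=\int_{\partial E_t}|\nabla w|^{-1}\qquad\text{for a.e.\ }t.$$

\textsc{Step II.} We integrate \eqref{eq.point} over $E_t$. For a.e.\ $t$, the divergence theorem and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq.loc}
\int_{E_t}(-\Delta w)=\int_{\partial E_t}|\nabla w|\ge\frac{P^2}{\sigma|\rho'|}.
\end{equation}
Truncating the kernel and using antisymmetry, we also have
$$\int_{E_t}\Ds w=\iint_{E_t\times E_t^c}(w(x)-w(y))K(x-y)\,dx\,dy .$$
The contribution of $K_1$ to this integral is
$$\int_0^{t_0}\iint_{E_{\max\{t,t'\}}\times E^c_{\min\{t,t'\}}}K_1(x-y)\,dx\,dy\,dt' .$$
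It does not increase when $w$ is replaced by $w^*$, by (R3) applied to $\min\{K_1,j\}$ with $j\to\infty$. By (R1), the contribution of $K_0$ is
$$\int_{E_t}\big(\|K_0\|_1w-K_0*w\big)\ge\int_{E_t^*}\big(\|K_0\|_1w^*-K_0*w^*\big)+\int_{E_t^*}D_w .$$
Therefore, setting $N(r):=\iint_{B_r\times B_r^c}(w^*(x)-w^*(y))K(x-y)\,dx\,dy$, we have
\begin{equation}\label{eq.nonloc}
\int_{E_t}\Ds w\ge N(\rho(t))+\int_{B_{\rho(t)}}D_w .
\end{equation}
From \eqref{eq.point}, \eqref{eq.loc}, \eqref{eq.nonloc}, (R1) and the coarea formula we obtain, for a.e.\ $t$,
\begin{equation}\label{eq.level}
\frac{P^2}{\sigma|\rho'|}+\kappa N(\rho)+\int_{B_\rho}\big(\mu w^*+\kappa D_w-f_\varepsilon^*\big)\le\tau\int_t^{t_0}P(t')\,dt' .
\end{equation}

\textsc{Step III.} We multiply \eqref{eq.level} by $q(\rho)|\rho'|=\frac{d}{dt}\psi(\rho(t))\ge0$ and integrate in $t$. By Fubini's theorem, $\int_0^\infty qN\,dr=\EE(w^*,\psi)$, and $\int_0^\infty q(r)\int_{B_r}h\,dr=\int h\psi$ for every $h\in L^2(\R^n)$. On the right-hand side we get $\tau\int_0^{t_0}\psi(\rho)P\,dt$. This is finite, since by the coarea formula it is at most $\tau\|\psi\|_2\|\nabla w\|_2$. Hence
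\begin{equation}\label{eq.integrated}
\int_0^{t_0}\Big(q(\rho)\frac{P^2}\sigma-\tau\psi(\rho)P\Big)dt+\kappa\,\EE(w^*,\psi)+\int\big(\mu w^*+\kappa D_w-f_\varepsilon^*\big)\psi\le0 .
\end{equation}
Here we use the assumption on $\psi$. Since $P\ge\sigma$ and $2q\ge\tau\psi$,
$$q\frac{P^2}\sigma-\tau\psi P=(q-\tau\psi)\sigma+(2q-\tau\psi)(P-\sigma)+q\frac{(P-\sigma)^2}\sigma\ge(q-\tau\psi)\sigma .$$
By the coarea formula for $w^*$, the first integral in \eqref{eq.integrated} is therefore at least
$$\int(q-\tau\psi)|\nabla w^*|\,dx=\int\nabla w^*\cdot\nabla\psi+\int(b_*\cdot\nabla w^*)\,\psi .$$
This proves \eqref{eq.key} with $w$ and $f_\varepsilon$ in place of $u$ and $f$. By (R1) and (R2), as $\varepsilon\to0$ we have $w^*\to u^*$ weakly in $H^1$, while $f_\varepsilon^*\to f^*$ and $D_w\to D_u$ in $L^2$. The proof is complete.
\end{proof}

We now prove the two main results.

\begin{proof}[Proof of Theorem~\ref{thm.power}]
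We use some standard facts on diffusions with bounded measurable drift, see e.g.~\cite{SV}. The process $X$ is well defined in law, and its transition semigroup $P_r$ is Feller and strong Feller. On $L^2\cap L^\infty$ it agrees with the semigroup generated in $L^2(\R^n)$ by $-A_b$, with domain $H^2(\R^n)$.

Let $Q_r$ be the semigroup corresponding to $b_*$. It is symmetric with respect to $d\nu:=e^{-\tau|x|}dx$. For $\mu>\tau^2$ we set $\GG_b:=(A_b+\mu)^{-1}$ and $\GG_*:=(A_{b_*}+\mu)^{-1}$ on $L^2(\R^n)$. Finally, let $\mathcal C$ be the closed cone of nonnegative, radial, nonincreasing functions in $L^2(\R^n)$.
\medskip

\textsc{Step I.} We check that $\GG_*$ maps $\mathcal C$ into itself. Let $\varphi\in\mathcal C$. The function $g:=\GG_*\varphi$ is nonnegative and radial, and
$$J(r):=r^{n-1}e^{-\tau r}g'(r)=\int_0^r(\mu g-\varphi)\,\rho^{n-1}e^{-\tau\rho}\,d\rho .$$
Suppose that $(r_1,r_2)$ is a component of $\{J>0\}$, so that $J(r_1)=0$. On this interval $\mu g-\varphi$ is increasing. It is positive at points arbitrarily close to $r_1$, hence throughout. Then $J$ is increasing, so $r_2=\infty$ and $g$ is strictly increasing on $(r_1,\infty)$. This is impossible for $0\le g\in L^2$. Thus $g\in\mathcal C$.

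By the formula $Q_r=\lim_{j\to\infty}(1+\frac rjA_{b_*})^{-j}$, the semigroup $Q_r$ preserves $\mathcal C$ as well.
\medskip

\textsc{Step II.} We claim that, for $0\le f\in L^2(\R^n)$, $\varphi\in\mathcal C$ and $r>0$,
\begin{equation}\label{eq.semigroup}
\int(P_rf)^*\varphi\,d\nu\le\int f^*\,Q_r\varphi\,d\nu .
\end{equation}
The function $u:=\GG_bf$ satisfies \eqref{eq.sub} with $\kappa=0$. Let $g:=\GG_*\varphi$ and $\psi:=e^{-\tau|x|}g$. By Step I, $-\psi'\ge\tau\psi$. Moreover, for $\kappa=0$,
$$\BB_{b_*}(u^*,\psi)+\mu\int u^*\psi=\int(\nabla u^*\cdot\nabla g+\mu u^*g)\,d\nu=\int u^*\varphi\,d\nu .$$
Proposition~\ref{prop.key} thus gives $\int(\GG_bf)^*\varphi\,d\nu\le\int f^*\,\GG_*\varphi\,d\nu$. We iterate this inequality $j$ times with $\mu=j/r$, multiply by $\mu^j$ and let $j\to\infty$. This yields \eqref{eq.semigroup}.
\medskip

\textsc{Step III.} Given $r_1,\dots,r_N>0$, consider the continuous functions
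$$F:=P_{r_1}\mathbf 1_\Omega P_{r_2}\mathbf 1_\Omega\cdots P_{r_N}\mathbf 1_\Omega,\qquad
H:=Q_{r_1}\mathbf 1_{B_R}Q_{r_2}\mathbf 1_{B_R}\cdots Q_{r_N}\mathbf 1_{B_R}\in\mathcal C .$$
We use alternately \eqref{eq.semigroup} and the inequality $(\mathbf 1_\Omega f)^*\le\mathbf 1_{B_R}f^*$, and then the symmetry of $Q_r$. This gives $\int F^*\varphi\,d\nu\le\int H\varphi\,d\nu$ for all $\varphi\in\mathcal C$. Taking $\varphi=\mathbf 1_{B_\delta}$ and letting $\delta\to0$, we get $\sup F\le H(0)$.

We apply this with $r_j:=S_{jt/N}-S_{(j-1)t/N}$, which is almost surely positive, and we average over $S$. We obtain
\begin{equation}\label{eq.discrete}
\PP^b_x(T_\Omega>t)\le\PP^{b_*}_0\big(Y_{jt/N}\in B_R\ \text{ for }j=1,\dots,N\big).
\end{equation}
Let $N\to\infty$ along the powers of two. The events on the right decrease to an event $\mathcal A$ on which $Y_t\in B_R$ and, by right continuity, $Y$ stays in $\overline{B_R}$ up to time $t$.

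If $y\in\partial B_R$, the bound $|b_*|\le\tau$ gives $\liminf_{h\to0}\PP^{b_*}_y(|Y_h|>R)\ge1/2$. By Blumenthal's zero-one law, $Y$ started at $y$ leaves $\overline{B_R}$ immediately. On $\mathcal A\cap\{T_{B_R}\le t\}$ the process lies on $\partial B_R$ at the time $T_{B_R}<t$, so this event is negligible by the strong Markov property. Hence \eqref{eq.survival} follows from~\eqref{eq.discrete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sum}]
We assume $R=1$ and take $c_0$ from Proposition~\ref{prop.decay}. Let $u$ be a principal eigenfunction of $\LL_b$ in $\Omega$, and let $\lambda:=\lambda(\Omega,b)$. Since $\nabla u=0$ a.e.\ on $\{u=0\}$, Lemma~\ref{lem.zero} gives
\begin{equation}\label{eq.global}
\BB_b(u,\varphi)\le\lambda\int u\varphi\qquad\text{for all }0\le\varphi\in H^1(\R^n)\cap L^\infty(\R^n).
\end{equation}
In particular, \eqref{eq.sub} holds with $\mu=-\lambda$ and $f=0$.

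By Proposition~\ref{prop.decay}, the radial adjoint eigenfunction $\psi$ of the ball is admissible in Proposition~\ref{prop.key}. Since $u^*\in H^1_0(B_1)$, we have $\BB_{b_*}(u^*,\psi)=\lambda_*\int u^*\psi$. Thus \eqref{eq.key} becomes
\begin{equation}\label{eq.final}
(\lambda-\lambda_*)\int u^*\psi\ge\kappa\int_0^1(-\psi'(r))\int_{B_r}D_u\,dx\,dr .
\end{equation}
The integral on the left is positive by Lemma~\ref{lem.reg}, and the right-hand side is nonnegative by \eqref{eq.D}. This proves \eqref{eq.FK}.
\medskip

Suppose now that $\lambda=\lambda_*$. By \eqref{eq.final}, equality holds in \eqref{eq.D} for some $r$. After a translation we thus have $u=u^*\in H^1_0(B_1)$. Consider the linear functional
$$\ell(\varphi):=\lambda_*\int u\varphi-\BB_{b_*}(u,\varphi).$$
By \eqref{eq.global}, for all bounded $0\le\varphi\in H^1(\R^n)$,
\begin{equation}\label{eq.ell}
\ell(\varphi)\ge\int\big((b-b_*)\cdot\nabla u\big)\varphi=\int|\nabla u|\Big(\tau-b\cdot\frac x{|x|}\Big)\varphi\ge0 .
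\end{equation}
On the other hand, $\ell(\psi)=0$. For every $\varphi\in C_c^\infty(B_1)$, the function $|\varphi|$ is bounded by a multiple of $\psi$, so $\ell(\varphi)=0$. Hence $u$ is a nonincreasing principal eigenfunction of $\LL_{b_*}$ in $B_1$.

By Lemma~\ref{lem.reg}, $u>0$ and $\nabla u\ne0$ in $B_1\setminus\{0\}$. As $u=0$ a.e.\ outside $\Omega$ and $|\Omega|=|B_1|$, the sets $\Omega$ and $B_1$ agree up to a null set. Finally, \eqref{eq.ell} with $\varphi=\psi$ gives $b\cdot x/|x|=\tau$ a.e.\ in $B_1$. Since $|b|\le\tau$, this means that $b=b_*$ a.e.\ there.
\end{proof}

\appendix

\section{On the exponential factor in Proposition~\ref{prop.decay}}

We show that \eqref{eq.decay} cannot hold for all values of the parameters. More precisely, it implies
\begin{equation}\label{eq.necessary}
\kappa\,e^{\tau/8}\le C(n,s)\,(1+\kappa+\tau).
\end{equation}
Fix a nontrivial $0\le\varphi\in C_c^\infty(\{1/2<|x|<1\})$. By \eqref{eq.eig},
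$$\int\psi\,(\LL_{b_*}\varphi-\lambda_*\varphi)=0.$$
In $B_{1/2}$ the bracket equals $\kappa\Ds\varphi\le-c\,\kappa$. Elsewhere it is at most $C(1+\kappa+\tau)$, because $\lambda_*>0$: the argument giving $\lambda_*\ge e^{-\tau}$ in Proposition~\ref{prop.decay} is valid for all $\kappa$ and $\tau$. Since $\psi$ is nonincreasing, we get
$$c\,\kappa\int_{B_{1/2}}\psi\le C(1+\kappa+\tau)\,\psi(1/2).$$
If \eqref{eq.decay} holds, then $\psi\ge e^{\tau/8}\psi(1/2)$ in $B_{1/4}$, and \eqref{eq.necessary} follows.

This is a limitation of the method, not a counterexample to \eqref{eq.FK}. For fixed $\kappa$ and $R$ and large $\tau$, the validity of \eqref{eq.FK} remains open.

\end{document}
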